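\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{thmX}{Theorem}
\renewcommand{\thethmX}{\Alph{thmX}}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\Free}{\mathrm{Free}^\infty}
\newcommand{\cD}{\mathcal{D}}

\title{A direct construction of free maps in critical dimension on $\bT^m$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A free map from an $m$-manifold to $\R^q$ can exist only if $q\ge q_m=m(m+3)/2$.
We give a short, self-contained proof of De Leo's theorem that $\Free(\bT^m,\R^{q_m})\neq\emptyset$ for every $m\ge1$.
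Our map is a sum of $m$ slightly deformed circles, one for each variable, plus one small term for each pair of variables.
The same formula works for all $m$, so there is no induction and there are no base cases.
The verification uses only column operations, continuity, and the orthogonality of sines and cosines.
\end{abstract}

\section{Introduction}

Let $x_1,\dots,x_m$ be the angular coordinates on $\bT^m=(\bS^1)^m$, where $\bS^1=\R/2\pi\mathbb{Z}$.
The \emph{osculating matrix} $\cD F$ of a smooth map $F\colon\bT^m\to\R^q$ has as its columns the $q_m=m(m+3)/2$ derivatives $\partial_iF$ and $\partial_i\partial_jF$, $i\le j$.
The map is \emph{free} when these columns are everywhere linearly independent, and $\Free(\bT^m,\R^q)$ denotes the set of smooth free maps.
In the \emph{critical dimension} $q=q_m$, the condition is that $\det\cD F$ never vanishes.

The $h$-principle of Eliashberg and Gromov~\cite{EG71} (see also~\cite[Section~1.1.4]{Gro86}) governs free maps above the critical dimension, and also in the critical dimension if the manifold is open.
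It leaves out closed manifolds in critical dimension, where the classical examples are spheres and real projective spaces (see~\cite[Section~1.2]{Gro17}).
De Leo~\cite{DL26a} recently found such maps on closed surfaces and on $\bT^m$ for $m\le5$.
His maps on tori are equivariant under $\bT^{m-1}$, an ansatz that cannot succeed for $m>5$; Trinh~\cite{Tri26} adapted it to $\R P^3\times\bS^1$ and $\bS^3\times\bS^1$.
The remaining tori were settled in a second article.

\begin{thmX}[De Leo, 2026~\cite{DL26b}]\label{thm:DL}
Every torus admits a smooth free map in critical dimension.
\end{thmX}

The proof in~\cite{DL26b}, the only earlier one we know of, is an induction on the dimension.
It takes as input the free maps on $\bT^2$, $\bT^3$ and $\bT^5$ from~\cite{DL26a}.
It combines them by means of two auxiliary ``cross-free'' maps, on $\bT^2\times\bT^2$ and on $\bT^3\times\bT^4$, which are built from quaternions and a section of the Hopf map.

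In this article we reprove Theorem~\ref{thm:DL} (as Theorem~\ref{thm:main} below) with the single formula~\eqref{eq:F}.
Two ideas are borrowed from~\cite{DL26b}: treating the mixed derivatives apart from the other columns of $\cD F$, and controlling them through products of functions of separate variables.
We also obtain periodic solutions of a differential constraint by integrating loops of zero mean.
This is the basic device of Gromov's convex integration~\cite[Section~2.4]{Gro86}, and it appears in~\cite{DL26b} too.
No result from these works is used in the proof.

\section{Free maps from loops}

From now on $m\ge1$ is fixed and $q=q_m$.
Since $q=2m+\binom m2$, we can label the standard basis of $\R^q$ as
\[
  u_1,v_1,\dots,u_m,v_m,\qquad e_{ij}\quad(1\le i<j\le m),
\]
with pairs $i<j$ always listed in lexicographic order.
A \emph{loop} is a smooth map defined on $\bS^1$.

\paragraph{Creating the mixed derivatives.}
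A sum of loops $\gamma_1(x_1)+\dots+\gamma_m(x_m)$ has all its mixed derivatives equal to zero.
On $\R^m$ one could supply them by adding the terms $x_ix_je_{ij}$, but these are not periodic.
However, a column of a determinant matters only modulo the other columns.
It is therefore enough to find a periodic substitute for the factor $x_i$ whose derivative is correct modulo $\gamma_i'$.

\begin{definition}
A \textbf{corrector} of a loop $\gamma$ in $\R^q$ is a loop $A$ of real $q\times q$ matrices such that
\begin{equation}\label{eq:corr}
  \bigl(A'(s)-I\bigr)\xi\in\R\,\gamma'(s)\qquad\text{for all } s\in\bS^1,\ \xi\in\R^q .
\end{equation}
\end{definition}

\begin{example}\label{ex:circle}
For the circle $\gamma(s)=(\cos s,\sin s)^{T}$ in $\R^2$, the matrix $I-2\gamma'(\gamma')^{T}$ has zero mean, and any primitive of it is a corrector.
By contrast, a loop lying in a hyperplane $\ker\ell$ has no corrector: by~\eqref{eq:corr}, the periodic function $\ell(A(s)\xi)$ would have constant derivative $\ell(\xi)$ for every $\xi$.
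\end{example}

\begin{lemma}[Perturbation lemma]\label{lem:pert}
Let $\gamma_1,\dots,\gamma_m$ be loops in $\R^q$ with correctors $A_1,\dots,A_m$, and suppose that
\[
  \Delta(x)=\det\Bigl(\bigl(\gamma_i'(x_i),\,\gamma_i''(x_i)\bigr)_{1\le i\le m},\ (e_{ij})_{i<j}\Bigr)
\]
vanishes nowhere on $\bT^m$.
Then, for all sufficiently small $\varepsilon>0$, the map
\begin{equation}\label{eq:F}
  F(x)=\sum_{i=1}^m\gamma_i(x_i)+\varepsilon\sum_{i<j}A_i(x_i)\,A_j(x_j)\,e_{ij}
\end{equation}
belongs to $\Free(\bT^m,\R^q)$.
\end{lemma}

\begin{proof}
Let $h(x)=\sum_{i<j}A_i(x_i)A_j(x_j)e_{ij}$.
For $i<j$ we have $\partial_i\partial_jF=\varepsilon\,\partial_i\partial_jh$.
Taking the factor $\varepsilon$ out of each of these columns gives $\det\cD F=\varepsilon^{\binom m2}\Delta_\varepsilon$, up to a sign fixed by the order of the columns, where
\[
  \Delta_\varepsilon=\det\Bigl(\bigl(\gamma_i'(x_i)+\varepsilon\,\partial_ih,\ \gamma_i''(x_i)+\varepsilon\,\partial_i^2h\bigr)_{1\le i\le m},\ (\partial_i\partial_jh)_{i<j}\Bigr).
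\]
Only one summand of $h$ involves both $x_i$ and $x_j$, so $\partial_i\partial_jh=A_i'(x_i)A_j'(x_j)e_{ij}$.
By~\eqref{eq:corr},
\[
  \partial_i\partial_jh-e_{ij}=(A_i'-I)A_j'e_{ij}+(A_j'-I)e_{ij}\ \in\ \R\,\gamma_i'(x_i)+\R\,\gamma_j'(x_j).
\]
The vectors $\gamma_i'(x_i)$ and $\gamma_j'(x_j)$ are among the columns of $\Delta_0$.
Hence column operations replace each $\partial_i\partial_jh$ by $e_{ij}$, and $\Delta_0=\Delta$ vanishes nowhere.
Since $\Delta_\varepsilon(x)$ is continuous in $(\varepsilon,x)$ and $\bT^m$ is compact, $\Delta_\varepsilon$ vanishes nowhere for all small $\varepsilon$.
\end{proof}

\begin{remark}
It is shown in~\cite{DL26b} that no cross-free map exists on $\bT^a\times\bS^1$, so the product construction of that article cannot add one circle at a time.
There, the map on each factor takes values in its own direct summand of the target.
The obstruction does not apply to~\eqref{eq:F}, where each loop $\gamma_i$ spans all of $\R^q$ by Example~\ref{ex:circle}.
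\end{remark}

The loops required by Lemma~\ref{lem:pert} are written down in Proposition~\ref{prop:loops} of the next section, and the theorem follows.

\begin{theorem}\label{thm:main}
For all $m\ge1$, the set $\Free(\bT^m,\R^{q_m})$ is not empty.
\end{theorem}

\begin{proof}
Fix $\delta>0$ small enough for Proposition~\ref{prop:loops}, and apply Lemma~\ref{lem:pert} to the loops~\eqref{eq:gamma}.
\end{proof}

\section{Deformed circles have correctors}

We deform $m$ circles in mutually orthogonal planes by adding a different higher harmonic to each coordinate of $\R^q$.
Consider the loop
\[
  W(s)=\Bigl(\frac{\sin2s}{2},\ \frac{\sin3s}{3},\ \dots,\ \frac{\sin(q+1)s}{q+1}\Bigr)^{T}\in\R^q,
\]
whose derivative is $w(s)=\bigl(\cos2s,\cos3s,\dots,\cos(q+1)s\bigr)^{T}$, and set
\begin{equation}\label{eq:gamma}
  \gamma_i(s)=u_i\cos s+v_i\sin s+\delta\,W(s),\qquad i=1,\dots,m .
\end{equation}

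\begin{proposition}\label{prop:loops}
For all sufficiently small $\delta>0$, each of the loops~\eqref{eq:gamma} has a corrector, and their determinant $\Delta$ is positive on $\bT^m$.
\end{proposition}

\begin{proof}
We have $\gamma_i'(s)=-u_i\sin s+v_i\cos s+\delta\,w(s)$.
The functions $\sin s,\cos s,\cos2s,\dots,\cos(q+1)s$ are pairwise orthogonal in $L^2(\bS^1)$, and their squares have mean $\tfrac12$.
So the $q\times q$ matrix $\gamma_i'\,w^{T}$ has mean $\tfrac\delta2I$, and
\[
  A_i(s)=\int_0^s\Bigl(I-\frac2\delta\,\gamma_i'(t)\,w(t)^{T}\Bigr)\,dt
\]
is $2\pi$-periodic.
It is a corrector of $\gamma_i$ because $(A_i'(s)-I)\xi=-\tfrac2\delta\langle w(s),\xi\rangle\,\gamma_i'(s)$.

The determinant $\Delta$ does not involve the correctors, and it is continuous in $(\delta,x)\in\R\times\bT^m$.
At $\delta=0$ its matrix is block diagonal, made of the $m$ rotation blocks
\[
  \begin{pmatrix}-\sin x_i&-\cos x_i\\ \cos x_i&-\sin x_i\end{pmatrix}
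\]
and an identity block, so $\Delta\equiv1$.
By compactness of $\bT^m$, it remains positive for all small $\delta$.
\end{proof}

\begin{remark}
The components of the resulting map $F$ are trigonometric polynomials.
Choosing first $\delta$ and then $\varepsilon$ small, we can make $F$ as close as we wish, in any $C^k$ norm, to the standard embedding $x\mapsto\sum_i(u_i\cos x_i+v_i\sin x_i)$ of $\bT^m$ in $\R^{2m}\subset\R^{q_m}$.
Embeddings of a compact manifold form a $C^1$-open set, so $F$ can be taken to be a real-analytic free \emph{embedding}.
\end{remark}

\begin{thebibliography}{9}

\bibitem{EG71}
Ya.~Eliashberg and M.~Gromov.
Removal of singularities of smooth mappings.
\emph{Math. USSR Izvestija} 5 (1971), 615--639.

\bibitem{Gro86}
M.~Gromov.
\emph{Partial Differential Relations}.
Springer, 1986.

\bibitem{Gro17}
M.~Gromov.
Geometric, algebraic, and analytic descendants of Nash isometric embedding theorems.
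\emph{Bull. Amer. Math. Soc.} 54 (2017), 173--245.

\bibitem{DL26a}
R.~De Leo.
Free maps in critical dimension on low-dimensional tori and closed surfaces.
Preprint, 2026.

\bibitem{Tri26}
M.-T.~Q.~Trinh.
Free immersions in critical dimension from Lie groups.
arXiv:2609.24777, 2026.

\bibitem{DL26b}
R.~De Leo.
Free maps in critical dimension on $\bT^m$.
arXiv preprint, September 2026.

\end{thebibliography}

\end{document}
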